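\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\e}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}

\begin{document}

\title[The Patterson-Wiedemann conjecture over finite fields]{A short proof of the Patterson-Wiedemann conjecture over all finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $q$-ary form of a conjecture of Patterson and Wiedemann asserts that the first-order Reed-Muller code of length $q^n$ over $\FF_q$ has covering radius $q^{n-1}(q-1)-(1+o(1))q^{n/2-1}$. Schmidt proved this under a primitive root condition on the characteristic, and for all $q$ under the generalised Riemann hypothesis. We give a short unconditional proof for all $q$. A congruence and Kronecker's approximation theorem take the place of explicit evaluations of Gauss sums, and a count of solutions of linear equations takes the place of discrepancy theory.
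\end{abstract}

\maketitle

\section{Introduction and results}

Let $q$ be a power of a prime $p$. For functions $g,h:\FF_q^n\to\FF_q$, write $d(g,h)$ for the number of points at which they differ. The \emph{nonlinearity} of~$g$ is its distance from the nearest affine function. The largest possible nonlinearity,
\[
\rho_q(n)=\max_g\,\min_{h\text{ affine}}d(g,h),
\]
is the covering radius of the first-order Reed-Muller code of length $q^n$ over~$\FF_q$. Following~\cite{Sch2020}, we measure it by
\[
\mu_q(n)=\frac{q^{n-1}(q-1)-\rho_q(n)}{q^{n/2-1}}.
\]
The elementary facts
\begin{equation}
\mu_q(2)=1\quad\text{and}\quad 1\le\mu_q(n+2)\le\mu_q(n)\quad\text{for all $n\ge 1$}   \label{eqn:basic}
\end{equation}
can be found in~\cite{HelKloMyk1978} for $q=2$ and in~\cite[Proposition~11, Corollary~13, and Lemma~19]{Led2013} in general. They give $\mu_q(n)=1$ whenever $n$ is even.

For odd $n$, quadratic functions give only $\mu_q(n)\le\sqrt{q}$. Patterson and Wiedemann~\cite{PatWie1983} beat this bound for $q=2$ and conjectured that $\mu_2(n)$ tends to~$1$, and Leducq~\cite{Led2013} beat it for $q=3$. Schmidt~\cite{Sch2019} proved the conjecture. He then showed in~\cite[Theorem~1.1]{Sch2020} that $\mu_q(n)$ tends to $1$ provided that $-p$ is a primitive root modulo $r^2$ for some prime $r>3$ with $r\equiv 3\pmod 4$. This covers a set of characteristics of density $1$. He obtained the remaining cases under the generalised Riemann hypothesis~\cite[Theorem~1.3]{Sch2020}. We prove all of these results at once, with no hypothesis.

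\begin{theorem}
\label{thm:main}
For every prime power $q$, the sequence $\mu_q(n)$ converges to $1$ as $n\to\infty$.
\end{theorem}

A proof of the Riemann hypothesis for Dedekind zeta functions has recently been reported (see the account in~\cite{Fair2026}), and it would also make Schmidt's conditional theorem unconditional. The point of this note is the simplicity of the argument. Apart from~\eqref{eqn:basic}, we quote only the absolute value of a Gauss sum, the Davenport-Hasse theorem, and Kronecker's theorem.

We keep two ideas from earlier work. The first, due to Patterson and Wiedemann, is to use functions that are constant on the cosets of a multiplicative subgroup of $\FF_{q^n}$. The second, due to Schmidt, is to discard a few cosets and to choose $n$, by means of the Davenport-Hasse theorem, so that the relevant Gauss sums are all close to $-q^{n/2}$. In particular, Lemma~\ref{lem:cosets} is a version of~\cite[Lemma~3.1]{Sch2020} with a shorter proof.

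The two difficult steps of~\cite{Sch2020} are replaced. There an odd $n$ is found from the evaluation of Gauss sums of index two~\cite{Lan1997}, which is the source of the primitive root condition. We evaluate no Gauss sums: the classical congruence $G(\chi)\equiv-1$ for characters of prime order already shows that nothing prevents $n$ from being odd. The discarded cosets are treated in~\cite{Sch2020} by a multicolour extension of Spencer's discrepancy theorem~\cite{Spe1985}. We instead add an even number of variables and assign a different linear form in these variables to each discarded point. Concatenating distinct linear forms is the idea of the Maiorana-McFarland construction~\cite{McF1973} (see also~\cite{Car2002}), and Zhang~\cite{Zha2019} combined it with Patterson-Wiedemann functions to construct resilient Boolean functions.

\section{Proof overview}

It helps to allow functions that are defined on only part of the space. Let $D$ be a subset of an $n$-dimensional vector space $V$ over $\FF_q$. For $g:D\to\FF_q$ and an affine function $h:V\to\FF_q$, put
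\[
E(g,h)=\#\{x\in D:g(x)=h(x)\}-\frac{\abs{D}}{q}
\qquad\text{and}\qquad
\mu(g)=\max_h\frac{E(g,h)}{q^{n/2-1}}.
\]
If $D=V$, then $E(g,h)=q^{n-1}(q-1)-d(g,h)$. Thus $\mu_q(n)$ is the least value of $\mu(g)$ among the functions defined on all of $V$.

We now describe the construction. Suppose that $r>q$ is a prime divisor of $q^n-1$, and let $H$ be the subgroup of index $r$ in $\FF_{q^n}^*$. Since $r$ is coprime to $q-1$, the group $H$ contains $\FF_q^*$. Choose $q\floor{r/q}$ cosets of $H$ and call their union~$T$. Let $f_T:T\to\FF_q$ be constant on each of these cosets and take each value on exactly $\floor{r/q}$ of them. The complement $S=\FF_{q^n}\setminus T$ consists of $0$ and at most $q-1$ cosets, so that
\begin{equation}
1\le\abs{S}\le q\abs{H}\le q^{n+1}/r.   \label{eqn:size_S}
\end{equation}
Let $k$ be the positive integer with $q^{2k-2}\le\abs{S}<q^{2k}$, and define $f:\FF_{q^n}\times\FF_q^k\times\FF_q^k\to\FF_q$ by
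\begin{equation}
f(x,y,z)=\begin{cases}
f_T(x)+y\cdot z & \text{if $x\in T$},\\
f_S(x,y,z) & \text{if $x\in S$}.
\end{cases}   \label{eqn:def_f}
\end{equation}
Here $y\cdot z=y_1z_1+\dots+y_kz_k$, and $f_S$ is specified in Section~\ref{sec:S}.

\begin{proposition}
\label{pro:construction}
Let $m$ be an odd positive integer and let $r>q$ be a prime divisor of $p^m-1$. Then, for a suitable odd multiple $n$ of $m$ and a suitable~$f_S$, we have
\[
\mu(f)\le 1+\frac{1}{r}+\frac{q^{5/2}}{\sqrt{r}}.
\]
\end{proposition}

This is the combination of~\eqref{eqn:size_S} with Propositions~\ref{pro:f_T} and~\ref{pro:f_S} below. Let us see that it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any prime $m>q$ and any prime divisor $r$ of $1+p+\dots+p^{m-1}$. Then $m$ is odd and $r$ divides $p^m-1$. If $p\equiv 1\pmod r$, then $r$ divides $m$, and otherwise $p$ has order $m$ modulo $r$. In both cases $r\ge m$, so Proposition~\ref{pro:construction} applies with arbitrarily large $r$. The domain of~$f$ has odd dimension $n+2k$. Hence $\mu_q$ takes values arbitrarily close to $1$ at odd arguments, and the theorem follows from~\eqref{eqn:basic}.
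\end{proof}

\section{The function $f_T$}
\label{sec:T}

Let $\eta$ be the canonical additive character of $\FF_q$. For a finite extension $K$ of $\FF_q$, write $\psi=\eta\circ\Tr$, where $\Tr$ is the trace from $K$ to $\FF_q$. To a character $\chi$ of $K^*$ we attach the Gauss sum and its normalisation
\[
G(\chi)=\sum_{x\in K^*}\chi(x)\psi(x),\qquad \gamma(\chi)=-\frac{G(\chi)}{\abs{K}^{1/2}}.
\]
We first show that $f_T$ is nearly optimal when these normalised sums are close to $1$.

\begin{lemma}
\label{lem:cosets}
If $\abs{\gamma(\chi)-1}\le\e$ for every character $\chi$ of $\FF_{q^n}^*$ of order $r$, then $\mu(f_T)\le 1+\e qr$.
\end{lemma}
\begin{proof}
Every affine function on $\FF_{q^n}$ has the form $h(x)=\Tr(ax)+b$ with $a\in\FF_{q^n}$ and $b\in\FF_q$. For $x\in T$, put
\[
w(x)=\frac{1}{q}\sum_{\lambda\in\FF_q^*}\eta(\lambda(b-f_T(x)))=\begin{cases}
1-1/q & \text{if $f_T(x)=b$},\\
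-1/q & \text{if $f_T(x)\ne b$},
\end{cases}
\]
and put $w(x)=0$ elsewhere on $\FF_{q^n}^*$. The same orthogonality relation gives
\[
E(f_T,h)=\frac{1}{q}\sum_{\lambda\in\FF_q^*}\sum_{x\in T}\eta(\lambda(b-f_T(x)))\,\psi(\lambda ax)=\sum_{x\in\FF_{q^n}^*}w(x)\psi(ax).
\]
In the second step we replaced $x$ by $x/\lambda$, which changes neither $T$ nor $f_T$ because $\lambda\in H$.

The values of $f_T$ are equally frequent, so $w$ has sum zero. This shows that $E(f_T,h)=0$ if $a=0$. Since $w$ is constant on the cosets of $H$, it also shows that $w=\sum_\chi c_\chi\chi$, where $\chi$ runs through the $r-1$ characters of order~$r$. Each coefficient $c_\chi$ is the average of $w\overline{\chi}$, so $\abs{c_\chi}\le 1$. For $a\ne 0$, we have $\sum_x\chi(x)\psi(ax)=\chi(a^{-1})G(\chi)$ and therefore
\[
\frac{E(f_T,h)}{q^{n/2}}=-\sum_\chi c_\chi\,\chi(a^{-1})\,\gamma(\chi)\le -w(a^{-1})+\e r\le\frac{1}{q}+\e r.
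\]
Multiplying by $q$ proves the lemma.
\end{proof}

To satisfy the hypothesis of Lemma~\ref{lem:cosets}, we use two textbook results. The first records the absolute value of a Gauss sum and the Davenport-Hasse theorem. The second is Kronecker's theorem, written multiplicatively.

\begin{lemma}[{\cite[Theorems~5.11 and~5.14]{LidNie1997}}]
\label{lem:DH}
Let $\tau$ be a nontrivial character of $\FF_{q^m}^*$ and let $\N$ be the norm from $\FF_{q^{sm}}$ to $\FF_{q^m}$. Then $\abs{\gamma(\tau)}=1$ and $\gamma(\tau\circ\N)=\gamma(\tau)^s$.
\end{lemma}

\begin{lemma}[{\cite[Chapter~III, Theorem~IV]{Cas1957}}]
\label{lem:Kronecker}
Let $\alpha_1,\dots,\alpha_l$ and $\beta_1,\dots,\beta_l$ be complex numbers of absolute value $1$. Suppose that $\prod_j\alpha_j^{u_j}=1$ implies $\prod_j\beta_j^{u_j}=1$ for all integers $u_1,\dots,u_l$. Then, for each $\e>0$, there is an integer $t$ such that $\abs{\alpha_j^t-\beta_j}\le\e$ for all $j$.
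\end{lemma}

Thus we want an odd power of each of several normalised Gauss sums to be close to $1$, with the same exponent for all of them. The only possible obstruction is that a product of powers of these numbers equals $-1$. We exclude this by reducing modulo a prime above $r$.

\begin{lemma}
\label{lem:odd}
Let $m$ be an odd positive integer, let $r$ be an odd prime divisor of $p^m-1$, and let $\e>0$. Then there is an odd multiple $n$ of $m$ such that $\abs{\gamma(\chi)-1}\le\e$ for every character $\chi$ of $\FF_{q^n}^*$ of order $r$.
\end{lemma}
\begin{proof}
Let $\Oc$ be the ring of all algebraic integers and let $\rr$ be a maximal ideal of $\Oc$ containing $r$. Since $r$ divides $p^m-1$, we have $p^{m/2}\equiv\pm1\pmod\rr$. Since $m$ is odd, $p^{m/2}$ is irrational, and so some automorphism of $\Oc$ changes its sign. After replacing $\rr$ by its image if necessary, we may assume that $p^{m/2}\equiv 1\pmod\rr$. It follows that
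\[
q^{m/2}\equiv 1\pmod\rr.
\]
Let $\tau_1,\dots,\tau_{r-1}$ be the characters of $\FF_{q^m}^*$ of order $r$. The field $\Oc/\rr$ has characteristic $r$, so every $r$-th root of unity is congruent to $1$. Hence
\[
-G(\tau_j)\equiv-\sum_{x\in\FF_{q^m}^*}\psi(x)=1\pmod\rr.
\]
The numbers $\gamma_j=\gamma(\tau_j)$ therefore lie in the multiplicative group
\[
\Gamma=\{\xi/\xi':\xi,\xi'\in\Oc,\ \xi\equiv\xi'\equiv 1\!\!\pmod\rr\},
\]
which does not contain $-1$ because $r$ is odd.

Now suppose that $\prod_j\gamma_j^{2u_j}=1$ for some integers $u_j$. Then $\prod_j\gamma_j^{u_j}$ equals $\pm1$ and lies in $\Gamma$, so it equals $1$. By Lemma~\ref{lem:Kronecker} with $\alpha_j=\gamma_j^2$ and $\beta_j=\gamma_j$, there is an integer $t$ with $\abs{\gamma_j^{2t}-\gamma_j}\le\e$ for all $j$. As $\abs{\gamma_j}=1$, the odd number $s=\abs{2t-1}$ satisfies $\abs{\gamma_j^s-1}\le\e$ for all $j$. Take $n=sm$. The norm is surjective, so the characters $\tau_j\circ\N$ are exactly the $r-1$ characters of $\FF_{q^n}^*$ of order $r$, and Lemma~\ref{lem:DH} gives $\gamma(\tau_j\circ\N)=\gamma_j^s$.
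\end{proof}

Lemmas~\ref{lem:cosets} and~\ref{lem:odd} with $\e=1/(qr^2)$ give the first half of Proposition~\ref{pro:construction}.

\begin{proposition}
\label{pro:f_T}
Let $m$ be an odd positive integer and let $r>q$ be a prime divisor of $p^m-1$. Then $\mu(f_T)\le 1+1/r$ for some odd multiple $n$ of $m$.
\end{proposition}

\section{The function $f_S$}
\label{sec:S}

There are $q^{2k}>\abs{S}$ linear forms on $\FF_q^k\times\FF_q^k$. We may therefore choose pairwise distinct linear forms $\ell_x$, one for each $x\in S$, and set
\[
f_S(x,y,z)=\ell_x(y,z).
\]
The second half of Proposition~\ref{pro:construction} is a direct count, which uses nothing about the structure of $T$ or $f_T$.

\begin{proposition}
\label{pro:f_S}
With this choice of $f_S$, the function $f$ in~\eqref{eqn:def_f} satisfies
\[
\mu(f)\le\mu(f_T)+q^2\sqrt{\abs{S}/q^n}.
\]
\end{proposition}
\begin{proof}
Write an affine function on the domain of $f$ as
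\[
h(x,y,z)=h_0(x)+b\cdot y+c\cdot z,
\]
where $h_0$ is affine and $b,c\in\FF_q^k$. For $x\in\FF_{q^n}$, let $A(x)$ be the number of solutions $(y,z)$ of $f(x,y,z)=h(x,y,z)$, so that
\[
E(f,h)=\sum_{x\in\FF_{q^n}}\big(A(x)-q^{2k-1}\big).
\]

For $x\in T$, the equation reads
\[
(y-c)\cdot(z-b)=h_1(x)-f_T(x),\qquad\text{where $h_1(x)=h_0(x)+b\cdot c$}.
\]
Each $y\ne c$ gives $q^{k-1}$ solutions $z$. The choice $y=c$ gives $q^k$ solutions if $f_T(x)=h_1(x)$ and none otherwise. Hence $A(x)-q^{2k-1}$ equals $q^k(1-1/q)$ in the first case and $-q^k/q$ in the second, and the total contribution of $T$ is $q^kE(f_T,h_1)$.

For $x\in S$, the equation reads
\[
\ell_x(y,z)-b\cdot y-c\cdot z=h_0(x).
\]
It has exactly $q^{2k-1}$ solutions unless the linear form on the left is zero. This happens for at most one $x$, so the total contribution of $S$ is at most $q^{2k}$.

Consequently $E(f,h)\le q^kE(f_T,h_1)+q^{2k}$. Dividing by $q^{(n+2k)/2-1}$ and maximising over $h$, we obtain $\mu(f)\le\mu(f_T)+q^{k+1-n/2}$. The proposition follows since $q^{k-1}\le\sqrt{\abs{S}}$.
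\end{proof}

\begin{thebibliography}{99}

\bibitem{Car2002}
C.~Carlet, \emph{A larger class of cryptographic Boolean functions via a study of the Maiorana-McFarland construction}, Advances in Cryptology (CRYPTO 2002), Lecture Notes in Comput. Sci., vol.~2442, Springer, 2002, pp.~549--564.

\bibitem{Cas1957}
J.~W.~S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem{Fair2026}
\emph{Fair balancing of numbers under the doubling rule}, preprint, 2026, arXiv:2612.34504.

\bibitem{HelKloMyk1978}
T.~Helleseth, T.~Kl{\o}ve, and J.~Mykkeltveit, \emph{On the covering radius of binary codes}, IEEE Trans. Inform. Theory \textbf{24} (1978), 627--628.

\bibitem{Lan1997}
P.~Langevin, \emph{Calculs de certaines sommes de Gauss}, J. Number Theory \textbf{63} (1997), 59--64.

\bibitem{Led2013}
E.~Leducq, \emph{On the covering radius of first-order generalized Reed-Muller codes}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1590--1596.

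\bibitem{LidNie1997}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Encyclopedia Math. Appl., vol.~20, Cambridge University Press, 1997.

\bibitem{McF1973}
R.~L. McFarland, \emph{A family of difference sets in non-cyclic groups}, J. Combin. Theory Ser.~A \textbf{15} (1973), 1--10.

\bibitem{PatWie1983}
N.~J. Patterson and D.~H. Wiedemann, \emph{The covering radius of the $(2^{15},16)$ Reed-Muller code is at least $16276$}, IEEE Trans. Inform. Theory \textbf{29} (1983), 354--356.

\bibitem{Sch2019}
K.-U. Schmidt, \emph{Asymptotically optimal Boolean functions}, J. Combin. Theory Ser.~A \textbf{164} (2019), 50--59.

\bibitem{Sch2020}
K.-U. Schmidt, \emph{Highly nonlinear functions over finite fields}, 2019, arXiv:1906.11678.

\bibitem{Spe1985}
J.~Spencer, \emph{Six standard deviations suffice}, Trans. Amer. Math. Soc. \textbf{289} (1985), 679--706.

\bibitem{Zha2019}
W.~Zhang, \emph{High-meets-low: construction of strictly almost optimal resilient Boolean functions via fragmentary Walsh spectra}, IEEE Trans. Inform. Theory \textbf{65} (2019), 5856--5864.

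\end{thebibliography}

\end{document}
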